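\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\G}{\mathbf G}
\renewcommand{\H}{\mathbf H}
\renewcommand{\S}{\mathbf S}
\newcommand{\V}{\mathbf V}
\renewcommand{\r}{\mathbf r}
\renewcommand{\v}{\mathbf v}
\newcommand{\e}{\mathbf e}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\CL}{\operatorname{CL}}
\newcommand{\FR}{\operatorname{FR}}
\newcommand{\cFR}{\overline{\operatorname{FR}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the subgroup decoding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Nation, and Shepler showed that subgroup decoding of a group code
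with full orbit tolerates some noise exactly when the induced coset
leaders are minimal. We prove this in two short paragraphs, with no
distance estimates and for any method of breaking ties. The argument
also yields the exact noise threshold. We include their sufficient
condition for robust decoding, under a weaker hypothesis that is also
necessary when the orbit is full.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Slepian~\cite{DS1,DS2} proposed taking the orbit of a vector under a
finite group of isometries as a set of signals for a noisy channel.
Mittelholzer and Lahtonen~\cite{ML} studied the codes that arise from
real reflection groups, and Peterson, Nation, and Fossorier~\cite{PNF}
decoded them by climbing a chain of subgroups, making one greedy choice
at each level. Kim, Nation, and Shepler~\cite{KNS} then determined when
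this procedure succeeds for an arbitrary finite matrix group.

Their two main results concern two standards of success. Decoding is
\emph{correct with some noise} if every vector close enough to a
codeword is decoded to that codeword. It is \emph{robust} if every
vector with a unique nearest codeword is decoded to that codeword. Fix
a finite matrix group, an initial vector, a subgroup sequence, and
coset leaders.

\vspace{1ex}

{\bf Theorem A} (\cite{KNS}).
{\em When the initial vector has full orbit, subgroup decoding is
correct with some noise if and only if all induced coset leaders are
minimal.}

\vspace{1ex}

{\bf Theorem B} (\cite{KNS}).
{\em For an arbitrary initial vector, greed compatible coset leaders
make subgroup decoding robust.}

\vspace{2ex}

The aim of this note is a simpler proof of Theorem~A, the harder of the
two. The only earlier proof we know is that of~\cite[Section~6]{KNS}.
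For necessity, it runs the decoder on a series of codewords and links
the resulting inequalities. For sufficiency, it introduces a margin for
each subgroup and follows the noise through the algorithm with the
triangle inequality, treating the last step separately.

We replace distance by a linear function, the \emph{height}. Necessity
then comes from one run of the decoder, on a codeword nudged in the
direction of the initial vector. Sufficiency needs no estimates, because
minimality is an open condition. The nudge also supplies a strict
inequality that, in the earlier proof, depends on how ties are broken.

We keep two ideas from~\cite{KNS}: comparing the chosen coset leader
with the identity, and following the received vector through the
fundamental regions. In particular, our proof of Theorem~B is their
induction, carried out with closed regions. The passage from distances
to inner products is standard, and they too use it for wreath products.
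We rely on no result from the literature.

Sections~\ref{description} and~\ref{heights} contain the definitions.
We prove Theorem~B in Section~\ref{greed} and, independently, Theorem~A
in Section~\ref{nudge}. The remaining sections are not needed for
either proof. Section~\ref{comparing} gives the noise threshold and a
converse to Theorem~B, and Section~\ref{ties} treats decoding with no
noise at all.

As usual, distances are measured with an inner product preserved by the
group. Only its real part is used, so the scalars may be real, complex,
or quaternionic.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The subgroup decoding algorithm}\label{description}

\subsection{Codewords and coset leaders}
Let $\G$ be a finite group of linear isometries of a finite dimensional
space $\V$. Fix a unit \emph{initial vector} $\x_0$, with stabilizer
$\S$. It has \emph{full orbit} if $\S=\{I\}$. The message $g\in\G$ is
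sent as the \emph{codeword} $g^{-1}\x_0$.

Fix subgroups $\{I\}=\G_0<\G_1<\cdots<\G_m=\G$. For $1\le k\le m$, let
$\CL_k$ be a set of representatives for the left cosets of $\G_{k-1}$
in $\G_k$, with $I\in\CL_k$. Its members are the \emph{coset leaders}.
Each element of $\G_k$ factors in exactly one way as $c_k\cdots c_1$
with $c_i\in\CL_i$. The \emph{induced coset leaders} over $\G_k$ are
the members of
\[
\CL(\G/\G_k)=\{c_m\cdots c_{k+1}: c_i\in\CL_i\}
\qquad(0\le k\le m),
\]
where the empty product is $I$. Since $I$ is always a coset leader,
this set includes the shorter products $c_\ell\cdots c_{k+1}$, which
are the induced leaders for $\G_\ell$ over $\G_k$.

\subsection{Decoding}
Given a received vector $\r$, put $\r_0=\r$. At step $k=1,\dots,m$, the
\emph{candidates} are the vectors $d\r_{k-1}$ with $d\in\CL_k$. The
algorithm picks a leader $d_k$ whose candidate is nearest to $\x_0$ and
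sets $\r_k=d_k\r_{k-1}$. Ties may be broken by any rule. We say that
$\r$ \emph{decodes to} $d_m\cdots d_1$.

\begin{definition}
Decoding is \emph{correct with some noise} if there is a $\delta>0$
such that, for all $g\in\G$, each $\r$ with $\|\r-g^{-1}\x_0\|<\delta$
decodes to an element of\/ $\S g$. It is \emph{robust} if $\r$ decodes
to an element of\/ $\S g$ whenever $g^{-1}\x_0$ is the unique codeword
nearest to $\r$.
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Heights and fundamental regions}\label{heights}

The \emph{height} of a vector $\v$ is
$\phi(\v)=\operatorname{Re}\langle\v,\x_0\rangle$. This function is
real linear, and for $a\in\G$,
\begin{equation}\label{distance}
\|\r-a^{-1}\x_0\|^2=\|a\r-\x_0\|^2=\|\r\|^2+1-2\phi(a\r).
\end{equation}
Thus \emph{the algorithm always picks a highest candidate}. Taking
$\r=\x_0$ shows that
\begin{equation}\label{top}
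\phi(\x_0)>\phi(h\x_0)\qquad\text{for all } h\in\G-\S.
\end{equation}

In terms of height, the \emph{fundamental region} that~\cite{KNS}
attaches to a subgroup $\H$ is the open set
\[
\FR(\H)=\{\v\in\V:\phi(\v)>\phi(h\v)\text{ for all } h\in\H-\S\}.
\]

\begin{definition}[\cite{KNS}]
An induced leader $u\in\CL(\G/\G_k)$ is \emph{minimal} if
$u^{-1}\x_0\in\FR(\G_k)$. The set $\CL_k$ is \emph{greed compatible} if
each vector of\/ $\FR(\G_{k-1})$ is carried into $\FR(\G_k)$ by some
member of\/ $\CL_k$.
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Greed reaches the top\dots}\label{greed}

In this section $\x_0$ is arbitrary. The vectors that are highest in
their $\H$-orbits form the closed set
\[
\cFR(\H)=\{\v\in\V:\phi(\v)\ge\phi(h\v)\text{ for all } h\in\H\}.
\]
It contains $\FR(\H)$, since $\S$ preserves heights. It is the closure
of $\FR(\H)$, since \eqref{top} gives $\v+\eps\x_0\in\FR(\H)$ for all
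$\v\in\cFR(\H)$ and $\eps>0$. Call $\CL_k$ \emph{greed compatible up to
ties} if
\begin{equation}\label{uptoties}
\FR(\G_{k-1})\subseteq\bigcup_{c\in\CL_k}c^{-1}\,\cFR(\G_k).
\end{equation}
Greed compatibility implies \eqref{uptoties}, so the next theorem
contains Theorem~B.

\begin{thm}\label{robust}
If every $\CL_k$ is greed compatible up to ties, then decoding is
robust.
\end{thm}

\begin{proof}
The union in \eqref{uptoties} is closed, so it contains
$\cFR(\G_{k-1})$. Hence if $\r_{k-1}$ is highest in $\G_{k-1}\r$, then
some candidate at step $k$ is highest in $\G_k\r$, and so is the chosen
candidate $\r_k$. By induction, $\r_m=g'\r$ is highest in $\G\r$, where
$g'$ is the output. By \eqref{distance}, $(g')^{-1}\x_0$ is a codeword
nearest to $\r$. If $g^{-1}\x_0$ is the only one, then $g'\in\S g$.
\end{proof}

\begin{remark}
Some allowance for ties is needed if the theorem is to have
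applications. If every $\CL_k$ is greed compatible in the literal
sense, then $0\in\FR(\G_0)$ leads to $0\in\FR(\G)$, which forces
$\G=\S$. One may instead ask for greed compatibility only on a dense
subset of $\FR(\G_{k-1})$. That reading also implies \eqref{uptoties}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\dots and a nudge detects minimality}\label{nudge}

Consider the set
\[
P=\{\y\in\V: u^{-1}\y\in\FR(\G_k)
\text{ for all $k$ and all } u\in\CL(\G/\G_k)\}.
\]
It is a finite intersection of open sets. By definition, the induced
coset leaders are minimal exactly when $\x_0\in P$.

\begin{thm}\label{main}
Suppose $\x_0$ has full orbit, and let $U\subseteq\V$ be open. The
following are equivalent.
\begin{enumerate}
\item[(a)] For each $g\in\G$, every vector in $g^{-1}U$ decodes to $g$.
\item[(b)] $U\subseteq P$.
\end{enumerate}
\end{thm}

\begin{proof}
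Assume (a). Take $\y\in U$, $u\in\CL(\G/\G_k)$, and $h\in\G_k-\{I\}$.
For small $\eps>0$, the vector
\[
\r=(uh)^{-1}\y+\eps\x_0
\]
lies in $(uh)^{-1}U$ and so decodes to $uh$. By unique factorization,
$\r_k=h\r$. No step lowers the height, because $I$ is always a coset
leader. Therefore $\phi(h\r)\ge\phi(\r)$, which by linearity and
\eqref{top} gives
\[
\phi(u^{-1}\y)-\phi(h^{-1}u^{-1}\y)
\ \ge\ \eps\bigl(\phi(\x_0)-\phi(h\x_0)\bigr)\ >\ 0.
\]
As $h$ was arbitrary, $u^{-1}\y\in\FR(\G_k)$. This proves (b).

Assume (b). Let $\r=g^{-1}\y$ with $\y\in U$ and $g=c_m\cdots c_1$,
where $c_i\in\CL_i$. If the first $k-1$ choices are
$c_1,\dots,c_{k-1}$, then
\[
c_k\r_{k-1}=(c_m\cdots c_{k+1})^{-1}\y\in\FR(\G_k).
\]
Any other candidate $d\r_{k-1}$ is the image of this one under
$dc_k^{-1}\in\G_k-\{I\}$, so it is strictly lower. Hence the $k$-th
choice is $c_k$, and by induction $\r$ decodes to $g$.
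\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Theorem~\ref{main} to open balls $U$ centered at $\x_0$. Decoding
is correct with some noise if and only if $P$ contains such a ball.
Since $P$ is open, this happens if and only if $\x_0\in P$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparing small noise and robust decoding}\label{comparing}

Assume in this section that $\G\ne\{I\}$ and that $\x_0$ has full
orbit. The estimates in~\cite[Section~6]{KNS} produce an explicit
admissible noise level. Nothing is lost by dropping them, since
Theorem~\ref{main} gives the best possible level.

\begin{cor}\label{threshold}
If the induced coset leaders are minimal, then the largest $\delta$ for
which all noise of norm less than $\delta$ is corrected is
\[
\min\frac{\phi(u\x_0)-\phi(uh\x_0)}{\|\x_0-h\x_0\|},
\]
taken over $1\le k\le m$, $u\in\CL(\G/\G_k)$, and $h\in\G_k-\{I\}$.
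\end{cor}

\begin{proof}
We seek the largest open ball about $\x_0$ inside $P$. The set $P$ is
the intersection of the half-spaces
$\operatorname{Re}\langle\y,u\x_0-uh\x_0\rangle>0$, and the displayed
quotients are the distances from $\x_0$ to their boundaries.
\end{proof}

Another choice of $U$ gives a converse to Theorem~\ref{robust}.
Following~\cite{KNS}, call $u\in\CL(\G/\G_k)$ \emph{region minimal} if
$u^{-1}\FR(\G)\subseteq\FR(\G_k)$. The argument for
(2)$\Rightarrow$(3) below is adapted from~\cite[Section~5]{KNS}.

\begin{cor}\label{converse}
The following are equivalent.
\begin{enumerate}
\item Decoding is robust.
\item The members of every $\CL(\G/\G_k)$ are region minimal.
\item Every $\CL_k$ is greed compatible up to ties.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{distance}, $g^{-1}\FR(\G)$ consists of the vectors whose
unique nearest codeword is $g^{-1}\x_0$. So Theorem~\ref{main} with
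$U=\FR(\G)$ shows that the first two statements are equivalent. The
third implies the first by Theorem~\ref{robust}.

Assume the second, and let $\v\in\FR(\G_{k-1})$. Choose $g$ with
$g\v\in\cFR(\G)$, and write $g=uch$ with $u\in\CL(\G/\G_k)$,
$c\in\CL_k$, and $h\in\G_{k-1}$. After taking closures, region
minimality of $uc$ and of $u$ gives $h\v\in\cFR(\G_{k-1})$ and
$ch\v\in\cFR(\G_k)$. The former yields $\phi(h\v)\ge\phi(\v)$, so
$h=I$. The latter then reads $c\v\in\cFR(\G_k)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ties and noiseless decoding}\label{ties}

In~\cite[Section~6]{KNS}, minimality is deduced from a weaker
assumption than that of Theorem~A, namely that the codewords themselves
decode correctly. Ties there go to the first leader in some fixed
ordering. The deduction is valid when $I$ comes first, and our argument
then needs no nudge.

\begin{proposition}\label{noiseless}
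Suppose $\x_0$ has full orbit and the algorithm picks $I$ whenever $I$
gives a highest candidate. If $g^{-1}\x_0$ decodes to $g$ for every
$g\in\G$, then the induced coset leaders are minimal.
\end{proposition}

\begin{proof}
Take $u\in\CL(\G/\G_k)$ and $h\in\G_k-\{I\}$, and decode
$\r=(uh)^{-1}\x_0$. The first $k$ choices have product $h$, so one of
them differs from $I$ and strictly raises the height. No step lowers
it. Hence $\phi(u^{-1}\x_0)>\phi(h^{-1}u^{-1}\x_0)$.
\end{proof}

\subsection{A group of order 18}
For other orderings the conclusion can fail. Thus a proof of Theorem~A
that covers every ordering must use the noise.

Let $\G=\Sym_3\times\langle z\rangle$ with $z$ of order $3$. Let $s,t$
be distinct transpositions, and put $\rho=st$. Take
$\G_1=\langle s\rangle$, $\G_2=\Sym_3$, $\G_3=\G$, and the ordered sets
\[
\CL_1=\{I,s\},\qquad \CL_2=\{\rho,I,t\},\qquad
\CL_3=\{I,z,(z\rho)^{-1}\}.
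\]
Define $p(I)=10$, let $p=1$ on $t$, $z^{\pm1}$, $(z\rho)^{\pm1}$, let
$p=-1$ on $sts$, $(z\rho^{-1})^{\pm1}$, and let $p=0$ elsewhere. The
matrix $\bigl(p(a^{-1}b)/10\bigr)_{a,b\in\G}$ is symmetric and strictly
diagonally dominant with unit diagonal, hence positive definite. Use it
as the Gram matrix of a basis $(\e_a)_{a\in\G}$. Then $\G$ acts
isometrically by $a\e_b=\e_{ab}$, the unit vector $\x_0=\e_I$ has full
orbit, and $\phi(a^{-1}\x_0)=p(a)/10$. Since $p(z)=p(z\rho)$, the
leader $z$ is not minimal.

Nevertheless, every codeword $(c_3c_2c_1)^{-1}\x_0$ decodes correctly.
If the earlier choices were right, step $k$ maximizes
$p(c_3\cdots c_kd^{-1})$ over $d\in\CL_k$. Step~1 is right because
$p(u)>p(us)$ for each of the nine products $u=c_3c_2$:
\[
\begin{array}{c|ccccccccc}
u & I & t & \rho & z & zt & z\rho & (z\rho)^{-1} & z^{-1}sts & z^{-1}\\
\hline
p(u)  & 10 & 1 & 0  & 1 & 0  & 1 & 1 & 0  & 1\\
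p(us) & 0  & 0 & -1 & 0 & -1 & 0 & 0 & -1 & 0
\end{array}
\]
For step~2, the maximum of $p$ on $c_3\G_2$ is attained at $c_3$, at
$c_3\rho$ if $c_3\ne I$, and nowhere else. A wrong leader $d$ can
therefore tie with $c_2$ only if $c_2=\rho d$. Neither $\rho t=s$ nor
$\rho^2$ lies in $\CL_2$, so this means $c_2=\rho$ and $d=I$, and the
ordering favors $c_2$. At step~3 the right choice gives $\x_0$ itself,
which wins by \eqref{top}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

For an initial vector with full orbit, one open polyhedral cone $P$
governs subgroup decoding. The algorithm tolerates some noise exactly
when $P$ contains $\x_0$, and the threshold is then the distance from
$\x_0$ to the boundary of $P$. It is robust exactly when $P$ contains
$\FR(\G)$. None of these statements depends on how ties are broken.

\end{document}
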